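\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\UU{\mathbb{U}}
\newcommand\VV{\mathbb{V}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\su{\mathfrak{su}}
\newcommand\sA{\mathcal{A}}
\newcommand\sD{\mathcal{D}}
\newcommand\sK{\mathcal{K}}
\newcommand\sL{\mathcal{L}}
\newcommand\sP{\mathcal{P}}
\newcommand\sV{\mathcal{V}}
\newcommand\PU{\operatorname{PU}}
\newcommand\SU{\operatorname{SU}}
\newcommand\Div{\operatorname{div}}
\newcommand\id{\mathrm{id}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title[Generic metrics and unperturbed monopoles]
{Generic metrics and transversality for unperturbed monopoles and higher-rank instantons}
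\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This article shows that varying the Riemannian metric, and nothing else, achieves transversality for the $\PU(N)$ monopole equations. Feehan \cite{F} and Teleman \cite{T} proved that the moduli space of irreducible $\PU(2)$ monopoles with non-zero spinor is regular when the metric and two auxiliary tensors $(\tau,\vartheta)$ are all generic. We allow every rank $N$ and every fixed $(\tau,\vartheta)$, so that the unperturbed equations are included. One class of solutions, the \emph{real} monopoles, has to be excluded. They can occur only when $N$ is even and the background curvature vanishes identically, and we show by example that the exclusion is necessary.

The same argument gives two further results. One is a generic metrics theorem for the unperturbed Seiberg--Witten equations, a question left open in \cite[\S 3.1]{F} and \cite{Sca}. The other extends the Freed--Uhlenbeck theorem \cite{FU} to instantons with full holonomy in any compact Lie group.

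\subsection{PU(N) monopoles}
Let $X$ be a closed, connected, oriented, smooth four-manifold. Fix a metric $g$ on $T^*X$, a spin$^c$ structure $(\rho,W^+,W^-)$, a Hermitian bundle $E$ of rank $N\ge2$, and smooth unitary connections on $\det W^+$ and $\det E$. An orientation-preserving automorphism $f$ of $T^*X$ defines a metric $f^*g$ with Clifford map $\rho_f=\rho\circ f$. Let $A$ be a unitary connection on $E$ inducing the fixed connection on $\det E$. Write $D_{A,f}$ for the Dirac operator on $W\otimes E$ formed with the Levi-Civita connection of $f^*g$. The equations for $A$ and a section $\Phi$ of $W^+\otimes E$ are
\begin{equation}\label{eq:PUN}
\rho_f(F_A^+)_0=\tau(\Phi\otimes\Phi^*)_{00},\qquad
D_{A,f}\Phi+\rho_f(\vartheta)\Phi=0 .
\end{equation}
The subscripts denote trace-free parts, $\tau$ is a smooth automorphism of $\su(W^+)$, and $\vartheta$ is a smooth one-form. The \emph{unperturbed} equations have $\tau=\id$ and $\vartheta=0$. In \cite{F} the form $\vartheta$ is complex. Its imaginary part only alters the connection on $\det W^+$, so we take $\vartheta$ real.

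A solution is \emph{regular} if the linearization of the equations in $(A,\Phi)$ is surjective. It is \emph{irreducible} if $E$ has no parallel subbundle other than $0$ and $E$. Let $M^{*,0}_{W,E}$ be the space of irreducible solutions with $\Phi\not\equiv0$, modulo gauge transformations of constant determinant. Its expected dimension is \cite{F}, \cite{Z}
\begin{equation}\label{eq:dim}
-2p_1(\su(E))-\tfrac12(N^2-1)(e(X)+\sigma(X))+2\operatorname{ind}_\CC D_{A,f}-1 .
\end{equation}

Call a solution \emph{real} if $\Phi$ is fixed by an antilinear isometric involution of $W\otimes E$ which is parallel and commutes with Clifford multiplication. Locally such an involution has the form $j\otimes J$, where $j$ is the quaternionic structure on spinors and $J$ is a parallel quaternionic structure on $E\otimes(\det W^+)^{1/2}$. Real solutions can therefore exist only if $N$ is even and the two-form
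$$
\Theta:=F_{\det E}+\tfrac N2F_{\det W^+}
$$
vanishes identically.

\subsection{Statement of results}
Choose $x_0\in X$, with $\Theta(x_0)\ne0$ unless $\Theta\equiv0$, and a closed neighborhood $U$ of $x_0$, which may be $X$. Let $\sP$ be the space of smooth $f$ equal to the identity outside $U$, with the $C^\infty$ topology.

\begin{thm}\label{thm:PUN}
Fix any $N\ge2$ and any $(\tau,\vartheta)$. For all $f$ outside a first-category subset of $\sP$, and all $E$ of rank $N$ with the given determinant, every irreducible solution of \eqref{eq:PUN} with $\Phi\not\equiv0$ is either regular or real. In particular, if $N$ is odd or $\Theta\not\equiv0$, then $M^{*,0}_{W,E}$ is a smooth manifold of dimension \eqref{eq:dim}.

If $\tau=\id$, the same conclusions hold for all smooth Riemannian metrics outside a first-category set.
\end{thm}

The condition $\Theta\not\equiv0$ is automatic for the generic complex $\vartheta$ of \cite{F}. It also holds whenever $2c_1(E)+Nc_1(W^+)$ is not torsion. The next result shows that real solutions cannot be ignored.

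\begin{thm}\label{thm:Example}
There are a closed spin four-manifold, a rank-two bundle $E$ with $\Theta\equiv0$, and a non-empty open set of metrics for which the unperturbed moduli space $M^{*,0}_{W,E}$ has expected dimension $-1$ and is not empty.
\end{thm}

\begin{thm}\label{thm:SW}
For all smooth metrics on $X$ outside a first-category set, and all spin$^c$ structures, every solution with $\Phi\not\equiv0$ of the unperturbed Seiberg--Witten equations is regular.
\end{thm}

\begin{thm}\label{thm:ASD}
Let $G$ be a compact Lie group with Lie algebra $\fg$. For all smooth metrics on $X$ outside a first-category set, the operator $d_A^+$ is surjective for every anti-self-dual connection $A$, on any principal $G$-bundle, whose holonomy algebra is $\fg$.
\end{thm}

For $G=\SU(N)$ with $N\ge3$, an irreducible connection can have a smaller holonomy algebra. We make no claim about its regularity as an $\SU(N)$ connection.

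\subsection{Outline of the proof}
An element $(v,\psi)$ of the cokernel of the parametrized equations solves the adjoint linearized equations, together with a bilinear identity obtained by varying the metric. We do not show that this system forces $(v,\psi)=0$ for every metric. We show it when the Taylor series of the orthonormal frame at $x_0$ satisfies no algebraic differential equation. Such frames are dense, and \S\ref{sec:Param} shows that this suffices.

For such a frame, every identity among the Taylor series of the fields can itself be differentiated with respect to the frame, in an arbitrary formal direction. In \S\ref{sec:Formal} we do this in rapidly oscillating directions. A phase with complex null gradient yields orthogonality relations along null geodesics. A non-null phase bends those geodesics, and extends the relations to covariant derivatives in all directions. In \S\ref{sec:Cokernel} we deduce that $\psi$ and $v$ annihilate all covariant derivatives of $\Phi$ and of the curvature. Section \ref{sec:UC} uses unique continuation to show that these derivatives span the relevant fibers. Section \ref{sec:Real} proves Theorem \ref{thm:Example}.

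\subsection{Other approaches to transversality}
Holonomy perturbations give transversality for $\PU(2)$ monopoles \cite{FL} and for higher-rank instantons \cite{Kr}. The proofs in \cite{F} and \cite{T} use $(\tau,\vartheta)$ to treat spinors of rank two, and the metric to remove spinors of rank one. Theorem \ref{thm:SW} was asserted in \cite{EF}. Scala \cite{Sca} found that proof to be incorrect, and established the result near K\"ahler metrics.

Several of our ideas have earlier sources. Teleman \cite{T} proposed exploiting the overdetermined system satisfied by exceptions to transversality. Wendl \cite{W} showed that a bilinear non-degeneracy condition, Petri's condition, can be obtained generically from jets at one point; see also \cite{DW}. The differential algebra in Lemma \ref{lem:delta} goes back to Johnson \cite{J}. Our transport equations are formal versions of those of geometric optics (compare \cite{De}). Lemma \ref{lem:rigid} is in the spirit of the theorem that a generic geodesic flow has no non-trivial polynomial integrals \cite{KM}. Unique continuation in radial gauge appears in \cite[Lemma 4.3.21]{DK} and \cite[Theorem 5.11]{FL}.

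\section{The parametrized equations}\label{sec:Param}

In this section we reduce Theorems \ref{thm:PUN}, \ref{thm:SW} and \ref{thm:ASD} to two local statements, Proposition \ref{prop:full} and Theorem \ref{thm:local}.

\subsection{Local form of the equations}
Choose coordinates centered at $x_0$, and trivializations independent of $f$ in which $\rho_f(dx^i)=\sum_ae_a^i\gamma_a$. Here the $\gamma_a$ are constant matrices on $S^+\oplus S^-=\CC^2\oplus\CC^2$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=-2\delta_{ab}$. The vector fields $e_a=\sum_ie_a^i\partial_i$ form an orthonormal frame. Near $x_0$, varying $f$ amounts to varying the sixteen functions $e_a^i$ freely. We use the frame to identify vectors with covectors, and write $\gamma$ for Clifford multiplication. With $\omega_{abc}=\ip{\nabla_ae_b}{e_c}$, the spin connection is $e_a+\frac14\sum_{b,c}\omega_{abc}\gamma_b\gamma_c$.

All three theories have the local form
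\begin{equation}\label{eq:local}
F^+=\tau\mu(\Phi),\qquad D\Phi+\gamma(\vartheta)\Phi=0 .
\end{equation}
The connection $A$, with curvature $F$, takes values in a compact Lie algebra $\fg$ with an invariant inner product. The spinor $\Phi$ takes values in $S^+\otimes V$, for a unitary representation $V$. The pair $(\fg,V)$ is $(\su(N),\CC^N)$, $(\mathfrak u(1),\CC)$ or $(\fg,0)$ respectively. The connection on $V$ is $A+B$, where $B$ is a fixed imaginary one-form, zero except in the first case. All inner products are real, and after rescaling $\Phi$ we have $\ip{\mu(\Phi)}v=\frac12\ip{\gamma(v)\Phi}\Phi$ for $v\in\Lambda^+\otimes\fg$.

Let $\Sigma_x\subset S^+\otimes V$ be the real span of all $\gamma_a\gamma_b\nabla_{a_1}\cdots\nabla_{a_k}\Phi(x)$ with $k\ge0$. Let $\fh_x$ be the infinitesimal holonomy algebra of $A+B$. It is spanned by the components at $x$ of the curvature and its covariant derivatives. A monopole is \emph{full} if $\Sigma_{x_0}=S^+\otimes V$. An instanton is \emph{full} if $\fh_{x_0}=\fg$. Fullness is an open condition on jets at $x_0$.

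\begin{prop}\label{prop:full}
The following solutions are full: irreducible $\PU(N)$ monopoles with $\Phi\not\equiv0$ which are not real; Seiberg--Witten monopoles with $\Phi\not\equiv0$; and instantons with holonomy algebra $\fg$.
\end{prop}

We prove this in \S\ref{sec:UC}.

\subsection{Variation of the Dirac operator}
Vary the frame by $\dot e_a=\sum_bh_{ab}e_b$, with $h$ symmetric and trace-free. Koszul's formula gives
\begin{equation}\label{eq:omega}
\dot\omega_{abc}=e_c(h_{ab})-e_b(h_{ac})+(\text{terms with no derivative of }h).
\end{equation}
The variation of the Dirac operator is \cite{BG}
\begin{equation}\label{eq:BG}
\dot D\Phi=\sum_{a,b}h_{ab}\gamma_a\nabla_b\Phi+\frac12\sum_{a,b}(\nabla_bh)_{ab}\gamma_a\Phi .
\end{equation}
The frame components of $F$ vary by $\dot F_{ab}=\sum_c(h_{ac}F_{cb}+h_{bc}F_{ac})$.

Suppose $(v,\psi)$, with values in $(\Lambda^+\otimes\fg)\oplus(S^-\otimes V)$, is $L^2$-orthogonal to the image of the linearization of \eqref{eq:local} in $(f,A,\Phi)$. Varying $(A,\Phi)$ gives
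\begin{equation}\label{eq:adjoint}
D\psi-\gamma(\vartheta)\psi=\gamma(\tau^*v)\Phi,\qquad
\ip{d_A^*v}{\cdot\,}=-\ip{\gamma(\cdot)\Phi}\psi .
\end{equation}
In particular $(v,\psi)$ is smooth. Varying the frame and integrating by parts shows that a certain symmetric tensor has zero trace-free part near $x_0$. Extend all inner products complex-bilinearly. Then for every complex \emph{null} vector $\xi$, meaning $\ip\xi\xi=0$,
\begin{multline}\label{eq:stress}
\tfrac12\ip{\gamma(\xi)\nabla_\xi\Phi}\psi-\tfrac12\ip{\gamma(\xi)\Phi}{\nabla_\xi\psi}\\
+\vartheta(\xi)\ip{\gamma(\xi)\Phi}\psi+\ip F{\xi\wedge\iota_\xi v}=0 .
\end{multline}

\subsection{Transcendental parameters and Sard's theorem}
Let $K$ be the fraction field of $\CC[[x^1,\dots,x^4]]$. We regard the real components of all fields as elements of $K$, through their Taylor series at $x_0$. Let $K_0\subset K$ be the countable subfield generated by the components of $B$, $\tau$, $\vartheta$ and all their derivatives. Call $f$ \emph{transcendental} if the series $\partial^Ie_a^i$, for all $a$, $i$ and all multi-indices $I$, are algebraically independent over $K_0$.

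\begin{lem}\label{lem:dense}
Transcendental parameters are dense in $\sP$.
\end{lem}

\begin{proof}
There are countably many non-zero differential polynomials $P$ over $K_0$, and each condition $P(e)=0$ is closed. By Baire's theorem it suffices to show that each has empty interior.

Let $P$ have order $m$, and let $z$ range over real polynomial maps $\RR^4\to\RR^{16}$. The tuples $(\partial^Iz)_{|I|\le m}$ form a real vector space which spans the space of all tuples over $K$. They are therefore Zariski dense, so for any frame $e$ some $z$ has $P(e+z)\ne0$. Then $P(e+sz)\ne0$ for all but finitely many real $s$. Cut off $z$ away from $x_0$ and take $s$ small.
\end{proof}

\begin{thm}\label{thm:local}
Let $f$ be transcendental and let $(A,\Phi)$ be a full solution of \eqref{eq:local}. Then every solution $(v,\psi)$ of \eqref{eq:adjoint} and \eqref{eq:stress} near $x_0$ vanishes to infinite order at $x_0$.
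\end{thm}

The proof occupies \S\ref{sec:Formal} and \S\ref{sec:Cokernel}.

\begin{proof}[Proof of Theorems \ref{thm:PUN}, \ref{thm:SW} and \ref{thm:ASD}, given Proposition \ref{prop:full} and Theorem \ref{thm:local}]
There are countably many isomorphism classes of bundles and spin$^c$ structures, so we fix one. We must show that for generic $f$ all full solutions are regular.

By \eqref{eq:adjoint}, the components $w$ of $(v,\psi)$ locally satisfy $|\Delta w|\le C(|w|+|dw|)$. By Aronszajn's theorem \cite{A}, they vanish on $X$ if they vanish to infinite order at a point. So Theorem \ref{thm:local} shows that the linearization in $(f,A,\Phi)$ is surjective at every full solution with $f$ transcendental.

Given a full solution $(f_0,A_0,\Phi_0)$, let $\mathcal C$ be the set of smooth solutions $(f,A,\Phi)$ with $d_{A_0}^*(A-A_0)=0$ and
$$
\|f-f_0\|_{C^k}\le\varrho,\qquad\|(A-A_0,\Phi-\Phi_0)\|_{L^2_k}\le\varrho .
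$$
For $k$ large and $\varrho$ small, all members of $\mathcal C$ are full. The projection $\mathcal C\to\sP$ is proper by elliptic regularity. By the slice theorem and second countability, countably many such sets contain all full solutions up to gauge. Let $\sP_{\mathcal C}$ be the image in $\sP$ of the non-regular points of $\mathcal C$. It is closed, and it remains to show that its interior is empty.

Let $f_1$ be transcendental. The fiber of $\mathcal C$ over $f_1$ is compact, so finitely many variations of $f$ span the cokernels at all its points. Let $\Pi$ be the finite-dimensional affine space through $f_1$ which they define. Regard $f\in\Pi$ as an extra unknown. By properness, the linearization is surjective at all points of $\mathcal C$ over a neighborhood of $f_1$ in $\Pi$. Near each such point, the solutions in a Coulomb slice form a finite-dimensional manifold. The non-regular solutions are the critical points of its projection to $\Pi$. Sard's theorem gives points of $\Pi\setminus\sP_{\mathcal C}$ arbitrarily near $f_1$. By Lemma \ref{lem:dense}, $\sP_{\mathcal C}$ has empty interior. Thus the good parameters form a dense $G_\delta$ set.

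Finally let $\tau=\id$ and $U=X$. Each metric $g'$ equals $f_{g'}^*g$ for a unique positive $g$-symmetric $f_{g'}$, depending continuously on $g'$. So the good metrics form a $G_\delta$ set. Any $f$ near $f_{g'}$ equals $r\circ f_{g''}$, with $g''$ near $g'$ and $r$ a rotation near the identity. This $r$ lifts to an automorphism of $W$ which identifies the equations for $f$ and $f_{g''}$. Hence the good metrics are dense.
\end{proof}

\section{Unique continuation and full solutions}\label{sec:UC}

Here we prove Proposition \ref{prop:full}. Throughout this section the coordinates are geodesic normal coordinates about an arbitrary point, and $r=|x|$.

\begin{lem}\label{lem:Carleman}
Let $u$ be a smooth vector-valued function vanishing to infinite order at $0$, and put $q=|u|+|du|$. If
$$
|\Delta u|(x)\le C\Bigl(q(x)+\int_0^1q(\theta x)\,d\theta\Bigr)
$$
near $0$, then $u\equiv0$ near $0$.
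\end{lem}

\begin{proof}
Put $w_s=r^{2-s}e^{s\sqrt r}$. The Carleman estimate \cite[Theorem 2.1]{Ba}, with zero potential and exponent $\frac12$, implies that
$$
s^{1/2}\|w_s(|z|+|dz|)\|_{L^2}\le C\|w_s\Delta z\|_{L^2}
$$
for all large $s$ and all smooth $z$ compactly supported in a small fixed punctured ball. By approximation it also applies to a cut-off of $u$ which equals $u$ on a small ball $B_\varrho$.

For $s\ge8$ and $r\le1$ the function $r^2w_s$ is decreasing. So $w_s(x)\le\theta^2w_s(\theta x)$ for $0<\theta\le1$, and a change of variables gives $\|w_s\,q(\theta\,\cdot)\|_{L^2(B_\varrho)}\le\|w_sq\|_{L^2(B_\varrho)}$. By Minkowski's inequality,
$$
s^{1/2}\|w_sq\|_{L^2(B_\varrho)}\le C\|w_sq\|_{L^2(B_\varrho)}+Cw_s(\varrho),
$$
with $C$ independent of $s$. Hence $\|q\|_{L^2(B_\varrho)}\le C/(s^{1/2}-C)$, which tends to zero.
\end{proof}

In radial gauge,
\begin{equation}\label{eq:radial}
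A_j(x)=\int_0^1\theta\sum_ix^iF_{ij}(\theta x)\,d\theta ,
\end{equation}
and likewise for $B$.

\begin{lem}\label{lem:UC}
Two solutions of \eqref{eq:local} in radial gauge with the same Taylor series at $0$ agree near $0$. If $V=0$ and the Taylor coefficients of a solution in radial gauge lie in a subalgebra $\fh\subset\fg$, then the solution is $\fh$-valued near $0$.
\end{lem}

\begin{proof}
Let $Q=(F,\Phi,\nabla\Phi)$. The Bianchi identity and \eqref{eq:local} express $d_A^*F$ in terms of $\Phi$ and $\nabla\Phi$. Apply the Weitzenb\"ock formulas for two-forms and for spinors, and differentiate the latter once. They express $\nabla^*\nabla Q$ as a polynomial in $Q$ and $\nabla Q$ with smooth coefficients. Thus $\Delta Q$ is a polynomial in $Q$, $A$ and their first derivatives. By \eqref{eq:radial}, Lemma \ref{lem:Carleman} applies to the difference of the two functions $Q$. This proves the first assertion.

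For the second, apply Lemma \ref{lem:Carleman} to $\pi F$, where $\pi:\fg\to\fg/\fh$ is the projection. This is possible because the nonlinear terms in $\Delta F$ are iterated brackets, and $|\pi[a,b]|\le C(|\pi a||b|+|a||\pi b|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:full}]
The products $\gamma_a\gamma_b$ span a copy of $\HH$ acting on $S^+$, and $\Sigma_x$ is an $\HH$-module. The connection and curvature of $S^+$ take values in $\HH$. Commuting covariant derivatives therefore shows that $\fh_x$ preserves $\Sigma_x$. In radial gauge about $x$, induction using \eqref{eq:radial} shows that the Taylor coefficients of $A+B$ lie in $\fh_x$, and those of $\Phi$ lie in $\Sigma_x$. The dimensions of $\fh_x$ and $\Sigma_x$ are lower semicontinuous in $x$.

For an instanton, Lemma \ref{lem:UC} shows that $A$ is $\fh_x$-valued near $x$. By semicontinuity, the $\fh_x$ form a parallel subbundle, which contains the curvature. By the Ambrose--Singer theorem, $\fh_{x_0}$ is the holonomy algebra.

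For a Seiberg--Witten monopole, Aronszajn's theorem gives $\Sigma_{x_0}\ne0$. The only non-zero $\HH$-submodule of $S^+$ is $S^+$ itself.

Now consider an irreducible $\PU(N)$ monopole with $\Phi\not\equiv0$. Since $\HH\otimes\CC=\operatorname{End}(S^+)$, there are $\fh_x$-invariant subspaces $V''_x\subset V'_x\subset V$ with
$$
\Sigma_x+i\Sigma_x=S^+\otimes V'_x,\qquad\Sigma_x\cap i\Sigma_x=S^+\otimes V''_x .
$$

\emph{Step 1: $V'_x=V$ for all $x$.} The reflection fixing $V'_x$ carries $(A,\Phi)$ to a solution with the same Taylor series at $x$. By Lemma \ref{lem:UC}, $V'_x$ defines near $x$ a parallel subbundle containing the image of $\Phi$. By semicontinuity the spaces $V'_x$ form a parallel subbundle of $E$ over $X$. It is non-zero, so it is $E$.

\emph{Step 2: $\fh_x$ acts irreducibly on $V$.} Suppose $V=V_1\oplus V_2$ is an invariant orthogonal splitting with both summands non-zero. By Step 1, $\Phi$ has $S^+$-valued components $\phi_1$ along $V_1$ and $\phi_2$ along $V_2$ with non-zero Taylor series. The Taylor series of $F$ is block diagonal and $\tau$ is invertible. So \eqref{eq:PUN} forces the series $\phi_1\otimes\phi_2^*$ to have zero trace-free part. But a $2\times2$ matrix of rank one over a field is not scalar.

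\emph{Step 3.} If $\Sigma_x\ne S^+\otimes V$, then $V''_x=0$ by Step 2, so $\Sigma_x$ is a real form of $S^+\otimes V$. Its conjugation commutes with $\HH$ and $\fh_x$. It therefore equals $j\otimes J$, where $J$ is antilinear, $J^2=-1$, and $J$ commutes with $\fh_x$. By Schur's lemma $J$ is isometric. Hence $\fh_x$ is trace-free and $\Theta(x)=0$.

Suppose this happens at $x_0$. Then $\Theta\equiv0$ by the choice of $x_0$, so $B=0$ in any radial gauge. At any $x$ where $\Sigma_x$ is a real form, $j\otimes J$ then carries $(A,\Phi)$ to a solution with the same Taylor series. By Lemma \ref{lem:UC}, $j\otimes J$ is parallel and fixes $\Phi$ near $x$. So the set of such $x$ is open. It is also closed, by semicontinuity, and hence equals $X$. The local involutions are determined by the spaces $\Sigma_x$, so they patch together, and the monopole is real.
\end{proof}

\section{Formal variations of a transcendental frame}\label{sec:Formal}

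From now until the end of \S\ref{sec:Cokernel}, we assume the hypotheses of Theorem \ref{thm:local} and replace all fields by their Taylor series at $x_0$. In real components, \eqref{eq:local}, \eqref{eq:adjoint} and \eqref{eq:stress} are polynomial differential identities in $K$.

After a formal gauge transformation we may assume that
\begin{equation}\label{eq:gauge}
\sum_{a,i,j}e_a^ie_a^j\,\partial_iA_j=0 .
\end{equation}
Indeed, a lowest-order error of degree $m$ is removed by $\exp\zeta$ with $\zeta$ homogeneous of degree $m+2$, because the Euclidean Laplacian is surjective on polynomials.

\subsection{Oscillatory derivations}
The ring $\sD=K[\partial_1,\dots,\partial_4]$ of differential operators is a Noetherian domain, so it has a skew field of fractions $\sK$. Let $\sA=\sK\epsilon$ be a one-dimensional left $\sK$-vector space. The generator $\epsilon$ plays the role of an arbitrary amplitude. Set $\deg(P^{-1}Q\epsilon)=\operatorname{ord}Q-\operatorname{ord}P$ and $\deg0=-\infty$. Then $\deg(u+u')\le\max(\deg u,\deg u')$ and $\deg(Pu)=\operatorname{ord}P+\deg u$.

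Let $M=\sA((t^{-1}))$, with $t$ a central variable. We write $u=O(t^m)$ if no higher power of $t$ occurs in $u$, and $u_m\in\sA$ for the coefficient of $t^m$. A \emph{phase} is a series $\chi\in\CC[[x]]$ whose gradient $\eta$ is non-zero. It is \emph{null} if $\ip\eta\eta=0$. Given a phase, let $\partial_i$ act on $M$ by $\partial_i+t\,\partial_i\chi$, as if all elements carried a factor $e^{t\chi}$. A non-zero operator in $\sD$ then acts as multiplication by a non-zero element of the skew field $\sK((t^{-1}))$. So it acts bijectively, and the action extends to $\sK$.

\begin{lem}\label{lem:delta}
For every phase and every null vector $y\in K^4$ there is a derivation $\delta:K\to M$ which commutes with the $\partial_i$, vanishes on $K_0$ and on $\CC$, and satisfies
$$
\delta e_a^i=\sum_by_ay_b\,e_b^i\,\epsilon .
$$
\end{lem}

\begin{proof}
The module of K\"ahler differentials $\Omega_{K/K_0}$ is a left $\sD$-module, with $\partial_i(p\,dq)=\partial_ip\,dq+p\,d(\partial_iq)$; see \cite{J}. As $f$ is transcendental and the characteristic is zero, the elements $d(\partial^Ie_a^i)$ are linearly independent over $K$. Thus the $de_a^i$ are independent over $\sD$, and they remain independent over $\sK$ in $\sK\otimes_\sD\Omega_{K/K_0}$. Choose a $\sK$-linear map from this space to $M$ with the prescribed values on the $de_a^i$, and compose it with $d$. For $c\in\CC$ we have $\partial_1\delta c=0$, so $\delta c=0$.
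\end{proof}

Applying $\delta$ to any differential identity among the fields yields its linearization, with frame variation $h_{ab}=y_ay_b\epsilon$. In particular, \eqref{eq:omega} gives
\begin{equation}\label{eq:deltaomega}
\delta\omega_{abc}=t\,y_a(\eta_cy_b-\eta_by_c)\epsilon+O(1).
\end{equation}

\subsection{Order estimates}
\begin{lem}\label{lem:ODE}
Let $\eta=\sum\eta_ae_a$ be a non-zero vector field and $Z$ a matrix over $K$. Let $T=\eta+Z$ act on $K^n$ and on $\sA^n$.
\begin{enumerate}
\item $T$ is injective on $\sA^n$.
\item Suppose $Tu=b\epsilon$ with $b\in K^n$, and $\ell u=0$ for a row vector $\ell$ over $K$. Then $\ell\,T^kb=0$ for all $k\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $T$ raises the maximal degree of the components by exactly one, which proves (1). Put $u^{(k)}=\sum_{i=0}^k(-1)^i(T^ib)\,\eta^{-i-1}\epsilon$. The sum $Tu^{(k)}$ telescopes to $b\epsilon+(-1)^k(T^{k+1}b)\,\eta^{-k-1}\epsilon$. Hence $\deg(u-u^{(k)})\le-k-2$. If $k$ were least with $\ell\,T^kb\ne0$, then $\ell u$ would have degree $-k-1$, a contradiction.
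\end{proof}

Say that $\sL=\sum\sigma_ae_a+Z$ has \emph{Dirac type} if $Z$ is a matrix over $K$ and there are constant matrices $\sigma'_a$ with $\sigma'(\xi)\sigma(\xi)=\ip\xi\xi\,\id$. Here the $\sigma_a$ are constant and $\sigma(\xi)=\sum\xi_a\sigma_a$. Examples are $D$, the operator $(d^+,d^*)$ on one-forms, and $d^*$ on self-dual forms. So are their direct sums with any zeroth-order coupling.

\begin{lem}\label{lem:order}
Let $\sL$ have Dirac type, and let $u\in M^n$ satisfy $\sL u=O(t^m)$. If the phase is not null, then $u=O(t^{m-1})$. If it is null, then $u=O(t^m)$ and $\sigma(\eta)u_m=0$.
\end{lem}

\begin{proof}
The leading term of $\sL$ on $M^n$ is $t\sigma(\eta)$, which is injective if $\ip\eta\eta\ne0$. This proves the first assertion. If $\ip\eta\eta=0$, then $(\sum\sigma'_ae_a)\sL$ has leading term $t(2\eta+Z')$ for some matrix $Z'$ over $K$. It sends $u$ to $O(t^{m+1})$, so $u=O(t^m)$ by Lemma \ref{lem:ODE}(1). The coefficient of $t^{m+1}$ in $\sL u$ is then $\sigma(\eta)u_m$.
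\end{proof}

Put $\alpha=\sum_i\delta(A_i)\,dx^i$, $\phi=\delta\Phi$ and $\dot\psi=\delta\psi$. Let $\dot v$ be the self-dual form with frame components $\delta(v_{ab})$. We have
\begin{equation}\label{eq:deltaF}
\delta(F_{ab})=(d_A\alpha)_{ab}+O(1),
\end{equation}
and \eqref{eq:BG} gives
\begin{equation}\label{eq:deltaDirac}
D\phi+\gamma(\vartheta)\phi+\gamma(\alpha)\Phi=-\tfrac t2\ip y\eta\gamma(y)\Phi\,\epsilon+O(1).
\end{equation}

\begin{lem}\label{lem:bounds}
If the phase is not null, then $\alpha=O(1)$. If it is null, then $\alpha,\phi,\dot v,\dot\psi$ are $O(t)$, and
$$
\ip\eta{\alpha_1}=0,\quad(\eta\wedge\alpha_1)^+=0,\quad\gamma(\eta)\phi_1=0,\quad\iota_\eta\dot v_1=0,\quad\gamma(\eta)\dot\psi_1=0 .
$$
If moreover $\ip y\eta=0$, then $\alpha$ and $\phi$ are $O(1)$.
\end{lem}

\begin{proof}
Apply $\delta$ to \eqref{eq:gauge} and to the curvature equation. No derivative of the frame occurs in either, so the inhomogeneous terms are $O(1)$. Together with \eqref{eq:deltaDirac}, we obtain a system of Dirac type for $(\alpha,\phi)$. Its right-hand side is $O(t)$, and is $O(1)$ when $\ip y\eta=0$. Adjoining the variation of \eqref{eq:adjoint} gives a system of Dirac type for all four unknowns. Its right-hand side is $O(t)$ by \eqref{eq:deltaomega}. Now apply Lemma \ref{lem:order}.
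\end{proof}

\subsection{Subspaces invariant under the null geodesic flow}
The complexification of the real vector space $S^\pm\otimes V$ is $S^\pm\otimes\VV$, where $\VV=V\oplus\bar V$. Its inner product is the product of the skew form on $S^\pm$ and a non-degenerate skew form $\Omega$ on $\VV$. Let $\UU$ denote either $\VV$ or $\fg\otimes\CC$, and write the connection on $\UU\otimes K$ as $\nabla_a=e_a+\Gamma_a$. By Lemma \ref{lem:bounds},
\begin{equation}\label{eq:tame}
\delta\Gamma_a=O(1)\quad\text{for every phase which is not null.}
\end{equation}

Let $R=K[\xi_1,\dots,\xi_4]/(\ip\xi\xi)$ be the coordinate ring of the null cone, and let $L$ be its fraction field. The geodesic spray
$$
\Xi=\sum_a\xi_ae_a-\sum_{a,b,c}\omega_{abc}\,\xi_a\xi_b\frac\partial{\partial\xi_c}
$$
is a derivation of $R$ and of $L$. Put $\nabla_\Xi=\Xi+\Gamma(\xi)$, where $\Gamma(\xi)=\sum\xi_a\Gamma_a$.

\begin{lem}\label{lem:rigid}
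Every $L$-subspace of $\UU\otimes L$ invariant under $\nabla_\Xi$ has the form $\sV\otimes_KL$, where $\sV\subset\UU\otimes K$ is a $K$-subspace invariant under all $\nabla_a$.
\end{lem}

\begin{proof}
After reordering a basis of $\UU$, the subspace is the graph of a matrix $T$ over $R_p=R[1/p]$, for some non-zero $p\in R$. In the corresponding block notation, invariance means
\begin{equation}\label{eq:Riccati}
\Xi T=T\,\Gamma^{11}(\xi)+T\,\Gamma^{12}(\xi)T-\Gamma^{21}(\xi)-\Gamma^{22}(\xi)T .
\end{equation}
Take any non-null phase and any null $y$. Extend $\delta$ to a derivation $R_p\to R_p\otimes_KM$ with $\delta\xi_a=0$. Let $m\ge0$ be least with $\delta T=O(t^m)$. By \eqref{eq:tame}, the variation of the right side of \eqref{eq:Riccati} is $O(t^m)$. Computing the variation of the left side with \eqref{eq:deltaomega}, we find
$$
t\ip\xi\eta\,\delta T-t\ip y\xi\;dT\bigl(\ip y\xi\eta-\ip\eta\xi y\bigr)\epsilon=O(t^m).
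$$
Here $dT$ is the differential of $T$ along the null cone. If $m>0$, this gives $\ip\xi\eta(\delta T)_m=0$. That is impossible, since $R_p\otimes_K\sA$ is a free module over the domain $R_p$. So $m=0$, and
\begin{equation}\label{eq:bend}
\ip\xi\eta(\delta T)_0=\ip y\xi\;dT\bigl(\ip y\xi\eta-\ip\eta\xi y\bigr)\epsilon .
\end{equation}

Let $\xi^0\in\CC^4$ be a non-zero null vector with $p(\xi^0)\ne0$, and choose $y$ with $\ip y{\xi^0}\ne0$. Take for $\chi$ a formal first integral of the vector field $\sum\xi^0_ae_a$, so that $\ip{\xi^0}\eta=0$. The value $\eta(0)$ may be any non-null vector in $(\xi^0)^\perp$. Evaluating \eqref{eq:bend} at $\xi^0$ gives $dT_{\xi^0}(\eta)=0$. Three suitable phases give a $K$-basis of the tangent space $(\xi^0)^\perp\otimes K$ of the cone. Hence $dT_{\xi^0}=0$.

The points $\xi^0$ are Zariski dense in the cone, so $T$ has entries in $K$. Let $\sV$ be its graph. For $s\in\sV$ we have $\sum\xi_a\nabla_as\in\sV\otimes_KL$. The $\xi_a$ are linearly independent over $K$, so each $\nabla_as$ lies in $\sV$.
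\end{proof}

Identify $\CC^4$ with $S^+\otimes S^-$. The null vectors over $K$ are the products $\lambda\otimes\lambda'$; a prime always marks an element of $S^-$. The gradient $\eta=\lambda\otimes\lambda'$ of a null phase satisfies $\nabla_\eta\eta=\frac12d\ip\eta\eta=0$. It follows that
\begin{equation}\label{eq:lambda}
\nabla_\eta\lambda\in K\lambda .
\end{equation}

\begin{prop}\label{prop:prop}
Let $b$ and $\ell$ be bihomogeneous polynomials on $S^+\times S^-$, with coefficients in $\UU\otimes K$ and in its dual respectively. Suppose that for every null phase, with $\eta=\lambda\otimes\lambda'$, there are $u\in\UU\otimes\sA$ and $p\in K$ such that
$$
(\nabla_\eta+p)u=b(\lambda,\lambda')\epsilon,\qquad\ell(\lambda,\lambda')u=0 .
$$
Then every coefficient of $\ell$ annihilates $\nabla_{a_1}\cdots\nabla_{a_k}s$, for every coefficient $s$ of $b$ and every $k\ge0$.
\end{prop}

\begin{proof}
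By Lemma \ref{lem:ODE}(2), $\ell(\lambda,\lambda')$ annihilates the $K$-span of the vectors $\nabla_\eta^k(b(\lambda,\lambda'))$, $k\ge0$. This property survives multiplication of $b$ and $\ell$ by scalar polynomials. Multiply each by a monomial so that it has equal degrees in $\lambda$ and $\lambda'$. This does not change their coefficients, and their entries now lie in $R$.

Since $\nabla_\eta\eta=0$, we have $\nabla_\eta^k(b(\eta))=(\nabla_\Xi^kb)(\eta)$. So the element $\ell\,\nabla_\Xi^kb$ of $R$ vanishes at the gradient of every null phase. By the formal Cauchy--Kovalevskaya theorem, every non-zero null vector in $\CC^4$ equals $\eta(0)$ for some null phase. Clearing denominators and examining the terms of lowest degree in $x$, we conclude that $\ell\,\nabla_\Xi^kb=0$ in $R$.

The $L$-span of the vectors $\nabla_\Xi^kb$ is invariant under $\nabla_\Xi$. By Lemma \ref{lem:rigid} it equals $\sV\otimes_KL$, with $\sV$ invariant under all $\nabla_a$. The coefficients of $b$ lie in $\sV$, and the coefficients of $\ell$ annihilate $\sV$.
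\end{proof}

\section{Vanishing of the cokernel}\label{sec:Cokernel}

We now prove Theorem \ref{thm:local}, treating first $\psi$ and then $v$.

\subsection{Spinor algebra}
Write $(\kappa\lambda)$ for the skew forms on $S^\pm$. Write $\Phi(\kappa)$, $v(\kappa,\kappa)$ and so on for contractions with these forms, using $\Lambda^\pm\otimes\CC=\operatorname{Sym}^2S^\pm$. The symbol $\doteq$ means equality up to a non-zero universal constant. Let $\xi=\kappa\otimes\kappa'$ and $\eta=\lambda\otimes\lambda'$, let $\beta$ be anti-self-dual, and let $a$ be a one-form. Then
\begin{gather*}
\ip\xi\eta\doteq(\kappa\lambda)(\kappa'\lambda'),\qquad
\gamma(\xi)\Phi\doteq\kappa'\otimes\Phi(\kappa),\qquad
\gamma(\xi)\psi\doteq\kappa\otimes\psi(\kappa'),\\
\iota_\xi v\doteq v(\kappa)\otimes\kappa',\qquad
\xi\wedge\iota_\xi v\doteq\kappa'^2\otimes v(\kappa,\kappa),\\
\xi\wedge\iota_\xi\beta\doteq\kappa^2\otimes\beta(\kappa',\kappa'),\qquad
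(\eta\wedge a)^-(\kappa',\kappa')\doteq(\kappa'\lambda')\,a(\lambda,\kappa').
\end{gather*}
The two conditions $\ip\eta a=0$ and $(\eta\wedge a)^+=0$ together say that $a(\lambda')=0$. So for a null phase, Lemma \ref{lem:bounds} gives
\begin{equation}\label{eq:polar}
\alpha_1=a'\otimes\lambda',\qquad\phi_1=\lambda\otimes u,\qquad\dot v_1=\lambda^2\otimes w,\qquad\dot\psi_1=\lambda'\otimes u',
\end{equation}
for some $a',u,w,u'$ with entries in $\sA$. Also, on $M$,
\begin{equation}\label{eq:box}
\nabla^*\nabla=-t(2\nabla_\eta+\Div\eta)+(\text{an operator not involving }t).
\end{equation}

If $(A,\Phi)$ is a full monopole, the components of the covariant derivatives of $\Phi$ span $\VV$ at $x_0$. They therefore span $\VV\otimes K$ over $K$. Likewise, for a full instanton, the components of the covariant derivatives of $F$ span $\fg\otimes K$.

\subsection{The spinor component}
\begin{prop}\label{prop:psi}
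The series $\psi$ is zero.
\end{prop}

\begin{proof}
We may assume $V\ne0$. Fix a constant null vector $y=\sigma\otimes\sigma'$, and take any null phase.

Apply $D$ to \eqref{eq:deltaDirac} and extract the coefficient of $t^2$. By the Weitzenb\"ock formula, $D^2\phi=\nabla^*\nabla\phi+O(t)$. By \eqref{eq:polar}, $\gamma(\eta)\gamma(\alpha_1)\Phi=0$ and $\gamma(\eta)\gamma(\vartheta)\phi_1=-2\vartheta(\eta)\phi_1$. With \eqref{eq:box} we obtain
$$
\bigl(2\nabla_\eta+\Div\eta+2\vartheta(\eta)\bigr)\phi_1=\tfrac12\ip y\eta\gamma(\eta)\gamma(y)\Phi\,\epsilon .
$$
By \eqref{eq:lambda} this becomes, for some $p\in K$,
\begin{equation}\label{eq:transportu}
(\nabla_\eta+p)u\doteq(\sigma\lambda)(\sigma'\lambda')^2\,\Phi(\sigma)\,\epsilon .
\end{equation}

Next apply $\delta$ to \eqref{eq:stress}, for constant $\xi=\kappa\otimes\kappa'$. The four unknowns and $\delta\omega$ are $O(t)$. So only derivatives of $\phi$, $\dot\psi$ and $\alpha$ contribute to the coefficient of $t^2$, which is
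$$
\tfrac12\ip\xi\eta\bigl(\ip{\gamma(\xi)\phi_1}\psi-\ip{\gamma(\xi)\Phi}{\dot\psi_1}\bigr)+\ip{\eta\wedge\alpha_1}{\xi\wedge\iota_\xi v}=0 .
$$
This is a polynomial identity in $(\kappa,\kappa')$. By \eqref{eq:polar}, the terms containing $\dot\psi_1$ and $\alpha_1$ are divisible by $(\kappa'\lambda')^2$. The remaining term is a non-zero constant times
$$
(\kappa\lambda)^2(\kappa'\lambda')\,\Omega(u,\psi(\kappa')).
$$
Divide by $(\kappa'\lambda')$ and put $\kappa'=\lambda'$. This gives
\begin{equation}\label{eq:orthu}
\Omega(u,\psi(\lambda'))=0 .
\end{equation}

By \eqref{eq:transportu} and \eqref{eq:orthu}, Proposition \ref{prop:prop} applies. As $\sigma$ and $\sigma'$ were arbitrary, the components of $\psi$ are $\Omega$-orthogonal to all covariant derivatives of the components of $\Phi$. These span $\VV\otimes K$, so $\psi=0$.
\end{proof}

\subsection{The two-form component}
\begin{proof}[Proof of Theorem \ref{thm:local}]
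By Proposition \ref{prop:psi}, equations \eqref{eq:adjoint} and \eqref{eq:stress} reduce to
\begin{equation}\label{eq:reduced}
d_Av=0,\qquad\gamma(\tau^*v)\Phi=0,\qquad\ip{F^-(\kappa',\kappa')}{v(\kappa,\kappa)}=0 ,
\end{equation}
the last holding for all $\kappa,\kappa'$. Fix a constant $\sigma'$. For any null phase, with $\eta=\lambda\otimes\lambda'$, take $y=\lambda\otimes\sigma'$. Then $\ip y\eta=0$, so $\alpha$ and $\phi$ are $O(1)$ by Lemma \ref{lem:bounds}.

Let $\nu$ be the two-form whose coordinate components are $\delta(v_{ij})$. Then $\dot v=\nu+\beta\epsilon$, where
$$
\beta=y\wedge\iota_yv\doteq\sigma'^2\otimes v(\lambda,\lambda).
$$
The first equation in \eqref{eq:reduced} gives $d_A\nu=-[\alpha\wedge v]=O(1)$. Hence
$$
d_A\dot v=t\,\eta\wedge\beta\,\epsilon+O(1).
$$
On self-dual forms, $2(d_A^*d_A\,\cdot\,)^+$ equals $\nabla^*\nabla$ up to terms of order zero. Apply $d_A^*$, take self-dual parts, and use $\iota_\eta(\eta\wedge\beta)=-\eta\wedge\iota_\eta\beta$. By \eqref{eq:box}, the coefficient of $t^2$ is
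$$
(2\nabla_\eta+\Div\eta)\dot v_1=-2\,\eta\wedge\iota_\eta\beta\,\epsilon .
$$
By \eqref{eq:lambda} and \eqref{eq:polar} this becomes, for some $p\in K$,
\begin{equation}\label{eq:transportw}
(\nabla_\eta+p)w\doteq(\sigma'\lambda')^2\,v(\lambda,\lambda)\,\epsilon .
\end{equation}

Now apply $\delta$ to the other two equations in \eqref{eq:reduced} and take the coefficient of $t$. The second equation gives
\begin{equation}\label{eq:w1}
\gamma(\tau^*\lambda^2)\,w\Phi=0 .
\end{equation}
By \eqref{eq:deltaF}, the third gives
$$
\ip{(\eta\wedge\alpha_0)^-(\kappa',\kappa')}{v(\kappa,\kappa)}+(\kappa\lambda)^2\ip{F^-(\kappa',\kappa')}w=0 .
$$
The first term vanishes at $\kappa'=\lambda'$, so
\begin{equation}\label{eq:w2}
\ip{F^-(\lambda',\lambda')}w=0 .
\end{equation}

Let $\sV\subset\fg\otimes K$ be the $K$-span of the components of $v$ and all their covariant derivatives. Apply Proposition \ref{prop:prop} to \eqref{eq:transportw}, with $\ell$ given by \eqref{eq:w2} or by any component of \eqref{eq:w1}. The forms $\tau^*\lambda^2$ span $\Lambda^+\otimes K$, which contains elements acting invertibly on $S^+$. We conclude that
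$$
s\Phi=0\quad\text{and}\quad\ip{F^-}s=0\qquad\text{for all }s\in\sV .
$$
Since $\sV$ is invariant under all $\nabla_a$, the same holds with $\Phi$ and $F^-$ replaced by any of their covariant derivatives.

For a full monopole, every $s\in\sV$ thus acts trivially on $\VV\otimes K$. The representation is faithful, so $\sV=0$. For a full instanton $F=F^-$, so $\sV$ is orthogonal to $\fg\otimes K$, and again $\sV=0$. In either case $v=0$.
\end{proof}

\section{Real monopoles which survive all small changes of metric}\label{sec:Real}

Suppose that $X$ is spin, $W$ is its spinor bundle, $E$ is an $\SU(2)$ bundle, and both determinant connections are trivial. The involution $j\otimes J$ then preserves the unperturbed equations \eqref{eq:PUN}. Their restriction to spinors fixed by $j\otimes J$ is an elliptic system modulo gauge, known as the $\operatorname{Sp}(1)$ Seiberg--Witten equations.

We use the following result of Bera \cite[Theorem 1.1 and Corollary 1.2]{Be} about the three-dimensional reduction of this system. Let $Y=H^3/\Gamma$ be a closed oriented hyperbolic three-manifold. Its metric induces an irreducible solution $(A_0,\Phi_0)$, first found by Walpuski. Here $E$ is the spinor bundle of $Y$, $A_0$ is the Levi-Civita connection, and $\Phi_0$ is parallel and non-zero. If $H^1(\Gamma;\RR^{1,3})=0$, then the Zariski tangent space to the moduli space at this solution is zero. Closed hyperbolic manifolds with $H^1(\Gamma;\RR^{1,3})=0$ exist by \cite{Ka} and \cite{Scn}.

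\begin{proof}[Proof of Theorem \ref{thm:Example}]
Take such a $Y$, and pull back $E$ and $(A_0,\Phi_0)$ to $X=S^1\times Y$ with the product metric. This gives a real monopole on $X$. The linearization of the $\operatorname{Sp}(1)$ equations at this solution, together with the Coulomb gauge condition, has the form $\partial_\theta+\mathcal H$. Here $\theta$ is the coordinate on $S^1$, and $\mathcal H$ is the self-adjoint elliptic deformation operator on $Y$.

The kernel of $\mathcal H$ is the sum of the Zariski tangent space and the Lie algebra of the stabilizer, so it is zero. Expanding in Fourier series shows that $\partial_\theta+\mathcal H$ is invertible. By the implicit function theorem, every metric near the product metric carries a real monopole near $(A_0,\Phi_0)$. Irreducibility and $\Phi\not\equiv0$ are open conditions, so this monopole defines a point of $M^{*,0}_{W,E}$.

Finally, $e(X)$, $\sigma(X)$, $c_1(W^+)$, $c_1(E)$ and $c_2(E)$ all vanish. The expected dimension \eqref{eq:dim} is therefore $-1$.
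\end{proof}

\end{document}
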